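\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ha}{{\rm Harm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Minimum spherical designs of harmonic index $t$ on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical design of harmonic index $t$ is a finite subset of the sphere over which every homogeneous harmonic polynomial of degree $t$ sums to zero. For even $t$, Bannai, Okuda and Tagami showed that a suitably placed regular $(t+1)$-gon is such a design on $S^2$. They proved that it has minimum size for $t=2,4$, and found that it does not for $t=8,14$. We prove that it has minimum size whenever $t+1$ is a prime. We also show that the minimum size exceeds $t^{19/20-\varepsilon}$ for almost all even $t$, and exceeds $t^{6/11}/40$ for all large even $t$. For comparison, the Fisher type bound on $S^2$ is bounded in $t$, and the classical Wronskian method gives the order $t^{1/2}$. The proofs use a $p$-adic absolute value and assume nothing about the coordinates of the points.
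\end{abstract}

\maketitle

\section{Introduction}
Let $S^{n-1}$ be the unit sphere of $\R^n$, and let $\ha_t(\R^n)$ be the space of homogeneous harmonic polynomials of degree $t$ on $\R^n$. A spherical $t$-design, in the sense of Delsarte--Goethals--Seidel \cite{DGS}, is a finite nonempty set $X\subset S^{n-1}$ over which all the elements of $\ha_1(\R^n),\ldots,\ha_t(\R^n)$ sum to zero. Bannai--Okuda--Tagami \cite{BOT} proposed to impose this condition in one degree only.

\begin{defi}[\cite{BOT}]
A finite nonempty set $X\subset S^{n-1}$ is a \textit{spherical design of harmonic index $t$}, or a \textit{harmonic index $t$-design}, if
\[\sum_{x\in X}f(x)=0\qquad\text{for all } f\in\ha_t(\R^n).\]
The least size of such a set is denoted by $A(n,t)$.
\end{defi}

The basic problem is to determine $A(n,t)$. We have $A(n,t)=2$ if $t$ is odd or $n=2$, and $A(n,2)=n$ (see \cite{BOT}). This paper concerns the first nontrivial dimension, $n=3$. \textit{Throughout the paper, $t$ is a positive even integer.}

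Place a regular $(t+1)$-gon on a circle of latitude of $S^2$ whose height is a zero of the Legendre polynomial of degree $t$. Averaging an element of $\ha_t(\R^3)$ over the rotations of this polygon leaves only its zonal part, which vanishes on the circle. This is the construction of \cite{BOT}, and it gives
\begin{equation}\label{upper}
A(3,t)\le t+1.
\end{equation}
Equality is easy for $t=2$, and it was proved in \cite{BOT} for $t=4$ by a Gr\"obner basis computation. The authors of \cite{BOT} first conjectured that the polygon is always the minimum design. They abandoned the conjecture on finding that six vertices of an icosahedron, one on each axis, form a design of harmonic index $8$ and of harmonic index $14$. They left all the values $A(3,t)$ with $t\ge6$ open.

The known lower bounds are far from \eqref{upper}. The Fisher type bound of \cite{BOT} tends to $3.48\ldots$ as $t\to\infty$ when $n=3$. Okuda--Yu \cite{OY} and Zhu--Bannai--Bannai--Kim--Yu \cite{Z} proved nonexistence results for designs attaining the Fisher type bound. Misawa--Nishimura \cite{MN} and Hirao--Nozaki--Tasaka--Wakatsuki \cite{HNTW} obtained bounds which grow with $t$, but which depend on the least angle between the lines spanned by points of $X$. A design on $S^2$ also yields a linear relation among $t$-th powers of binary quadratic forms. Such relations were studied by Reznick \cite{Rez}, and the classical Wronskian argument for sums of powers (see \cite{NS,GH,Rez}) gives $A(3,t)>\sqrt{2t}$. We recall it in Proposition \ref{wron}. We know of no earlier bound of larger order.

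The two exceptions $t=8,14$ correspond to $t+1=9,15$, the first two odd composite numbers. Our main theorem I shows that the polygon can fail to be minimum only when $t+1$ is composite.

\begin{theo}\label{prime}
If $t+1$ is a prime, then
\[A(3,t)=t+1.\]
\end{theo}

This determines $A(3,t)$ for infinitely many $t$. We also prove $A(3,8)=A(3,14)=6$, so that $A(3,t)$ is now known for all $t\le18$.

Our main theorem II applies whenever there is a prime slightly larger than $t$.

\begin{theo}\label{near}
For every prime $p>t$,
\[A(3,t)>\frac{p}{2(p-t)}.\]
\end{theo}

It follows that $A(3,t)>t^{19/20-\varepsilon}$ for almost all even $t$ (Corollary \ref{almost}). Cram\'er's conjecture on prime gaps would give $A(3,t)\gg t/(\log t)^2$ for all even $t$. However, the known bounds for individual prime gaps are too weak for Theorem \ref{near} to improve on the order $t^{1/2}$ for every $t$. Our main theorem III achieves this by using multiples of large primes.

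\begin{theo}\label{all}
For every sufficiently large even $t$,
\[A(3,t)>\frac{1}{40}\,t^{6/11}.\]
\end{theo}

We expect $A(3,t)$ to be of order $t$ for all even $t$, but we do not prove this. Nor do we decide whether the polygons are the only minimum designs in Theorem \ref{prime}, up to replacing points by their antipodes.

The idea behind Theorem \ref{prime} is as follows. If $t+1=p$, the Legendre polynomial of degree $t$ is congruent to $1$ modulo $p$. So, if the points of a design can be reduced modulo $p$, their number is divisible by $p$. We extend the $p$-adic absolute value to $\C$, as in Monsky's theorem on dissections of a square \cite{Mon}. The difficulty is that the points need not be integral for this absolute value. We overcome it by a maximum principle on $p$-adic discs (Proposition \ref{reduction}), which selects a part of the design that can be reduced and that inherits enough of the design equations. In characteristic $p$ we then treat $z$ and $z^p$ as separate variables, an idea familiar from Stepanov's method \cite{Step}. For designs with rational coordinates, divisibility conditions on the size have recently been obtained in \cite{CHY,MSS}.

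The paper is organized as follows. In Section \ref{proof} we prove the main theorems I and II. In Section \ref{values} we determine $A(3,t)$ for $t\le18$. In Section \ref{growth} we prove the main theorem III. The Appendix contains a lemma on large prime factors which is used in Section \ref{growth}.

\section{Proof of Main Theorems I, II}\label{proof}
Let $p$ be an odd prime. The field $\C$ is abstractly isomorphic to the algebraic closure of $\Q_p$, so it carries a non-archimedean absolute value extending the $p$-adic absolute value of $\Q$. In this section $|\cdot|$ denotes a fixed such absolute value. Put $\OO=\{z\in\C : |z|\le1\}$. The residue field $\F=\OO/\{z:|z|<1\}$ is an infinite field of characteristic $p$.

For distinct elements $a,b$ of any field, put
\[q_{a,b}(z)=\frac{(z-a)(z-b)}{a-b}.\]
Since $t$ is even, $q_{a,b}^t=q_{b,a}^t$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$.

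\begin{lem}\label{forms}
Suppose that there is a harmonic index $t$-design with $N$ points on $S^2$. Then there are $a_1,b_1,\ldots,a_N,b_N\in\OO$ with $a_i\ne b_i$ such that
\begin{equation}\label{identity}
\sum_{i=1}^N q_{a_i,b_i}(z)^t=0,
\end{equation}
and such that each residue class of $\OO$ contains at most $N$ of these $2N$ numbers, counted with multiplicity.
\end{lem}

\begin{proof}
Let $X$ be the design. For $z\in\C$ put $v(z)=\frac12\bigl(1-z^2,\sqrt{-1}\,(1+z^2),2z\bigr)$, and extend the inner product bilinearly to $\C^3$. Then $\la v(z),v(z)\ra=0$, so the real and imaginary parts of $x\mapsto\la x,v(z)\ra^t$ belong to $\ha_t(\R^3)$. Hence the polynomials
\[q_x(z)=\la x,v(z)\ra=\frac{-x_1+\sqrt{-1}\,x_2}{2}\,z^2+x_3z+\frac{x_1+\sqrt{-1}\,x_2}{2}\]
satisfy $\sum_{x\in X}q_x^t=0$. Each $q_x$ has discriminant $x_1^2+x_2^2+x_3^2=1$, and so it has two distinct roots in $\C\cup\{\infty\}$.

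The substitutions
\[q(z)\longmapsto(\gamma z+\delta)^2\,q\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr),\qquad \alpha\delta-\beta\gamma=1,\]
preserve the discriminants and the vanishing of the sum of $t$-th powers. They move the roots by an arbitrary M\"obius transformation. A quadratic polynomial with discriminant $1$ and finite roots $a,b$ equals $\pm q_{a,b}$. So it remains to move the $2N$ roots to the required position.

First make all the roots finite. No point occurs more than $N$ times as a root. Hence, among the closed discs containing more than $N$ roots, there is one of least radius, and this radius is the distance between two distinct roots. By an affine map we may assume that this disc is $\OO$. By minimality each residue class contains at most $N$ roots, and fewer than $N$ roots lie outside $\OO$. Now choose $c\in\OO$ whose residue class contains no root, and apply $z\mapsto1/(z-c)$. This maps the residue classes other than that of $c$ bijectively to the nonzero classes, and it maps $\C\setminus\OO$ into the zero class.
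\end{proof}

The next proposition is the main step in all three theorems. The integer $e$ in it is a free parameter.

\begin{proposition}\label{reduction}
Let $k,m,e$ be positive integers and let $P>1$ be a power of $p$, with
\[t+k=mP,\qquad 2m<p.\]
Suppose that there is a harmonic index $t$-design with $N$ points on $S^2$, and that $Ne<t+k$. Then there are an integer $L\ge1$ and elements $\alpha_i\ne\beta_i$ of $\F$ $(1\le i\le L)$ such that the polynomial
\[S=\sum_{i=1}^L q_{\alpha_i,\beta_i}^t\in\F[z]\]
satisfies one of the following:
\begin{enumerate}[(i)]
\item $L=N$ and $S=0$;
\item $L\le N/2$ and $\deg S<2(t+k)-2Le$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $a_i,b_i$ as in Lemma \ref{forms}, and write $q_i=q_{a_i,b_i}$. Put $T=t+2k-1$, so that $Ne<T$.

\smallskip
\textit{Step 1: a pairing.}
For $\Psi=\sum_j\Psi_jz^j$ of degree at most $2t+2k-1$ and $g=\sum_jg_jz^j$ of degree at most $2t$, define
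\[[\Psi,g]=\sum_{j=0}^{2t}(-1)^ju_j\,\Psi_{j+2k-1}\,g_{2t-j},\qquad
u_j=\frac{\binom{j+2k-1}{j}}{\binom{2t}{j}}=\prod_{i=0}^{j-1}\frac{2k+i}{2t-i}.\]
The positive integers $2k+i$ and $2t-i$ have sum $2mP$. This sum is divisible by $P$ and is less than $pP$, so the two integers have the same $p$-adic valuation. Therefore
\begin{equation}\label{unit}
|u_j|=1\qquad(0\le j\le 2t).
\end{equation}
By the definition, $[\Psi,(z-y)^{2t}]=\Psi^{(2k-1)}(y)/(2k-1)!$ for all $y\in\C$. The polynomials $(z-y)^{2t}$ span the polynomials of degree at most $2t$. Hence, for an affine map $\varphi(z)=c+\lambda z$ with $\lambda\ne0$,
\[[\Psi\circ\varphi,g\circ\varphi]=\lambda^{2t+2k-1}[\Psi,g].\]
Since $q_{a,b}\circ\varphi=\lambda\,q_{\varphi^{-1}(a),\varphi^{-1}(b)}$, we obtain
\begin{equation}\label{scale}
[\Psi,q_{a,b}^t]=\lambda^{-T}\bigl[\Psi\circ\varphi,\;q_{\varphi^{-1}(a),\varphi^{-1}(b)}^t\bigr].
\end{equation}

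For the disc $D=c+\lambda\OO$ of radius $r=|\lambda|$, let $\|\Psi\|_D$ be the largest absolute value of a coefficient of $\Psi(c+\lambda z)$. This norm is multiplicative by Gauss's lemma, and
\[\|z-y\|_D=\max\{r,|c-y|\}.\]
In particular it depends only on $D$. Let $D_i=b_i+(a_i-b_i)\OO$ be the smallest closed disc containing $a_i$ and $b_i$, and let $r_i=|a_i-b_i|$ be its radius. Apply \eqref{scale} with $\varphi(z)=b_i+(a_i-b_i)z$. Since $q_{1,0}=z(z-1)$ has integer coefficients, \eqref{unit} gives
\begin{equation}\label{estimate}
\bigl|[\Psi,q_i^t]\bigr|\le r_i^{-T}\|\Psi\|_{D_i}.
\end{equation}

\smallskip
\textit{Step 2: the choice of a disc.}
Put
\[G(z)=\prod_{i=1}^N(z-a_i)^e(z-b_i)^e,\]
and put $M(D)=r^{-T}\|G\|_D$ for a disc $D$ of radius $r$. We claim that
\begin{equation}\label{monotone}
D'\subsetneq D\subset\OO\quad\Longrightarrow\quad M(D')>M(D).
\end{equation}
Indeed, let $r'<r\le1$ be the radii, and take $c\in D'$ as the centre of both discs. A root $y$ of $G$ with $|c-y|\ge r$ contributes the same factor to $\|G\|_D$ and to $\|G\|_{D'}$. The other roots lie in the residue class of $c$, so there are at most $Ne$ of them, counted with multiplicity. Each contributes at most $r/r'$ to the ratio of the two norms. Thus $\|G\|_D\le(r/r')^{Ne}\|G\|_{D'}$, and \eqref{monotone} follows from $Ne<T$.

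From now on let $D=c+\lambda\OO$ be one of the discs $D_1,\ldots,D_N$ at which $M$ is largest. Put
\[r=|\lambda|,\qquad\varphi(z)=c+\lambda z,\qquad I=\{i: D_i=D\},\]
and let $L$ be the size of $I$. By \eqref{monotone},
\begin{equation}\label{outside}
D_i\not\subset D\qquad\text{for } i\notin I.
\end{equation}
For $i\in I$, the numbers $\varphi^{-1}(a_i)$ and $\varphi^{-1}(b_i)$ lie in $\OO$ and have distinct residues $\alpha_i,\beta_i\in\F$. Hence
\[\widetilde S=\sum_{i\in I}q_{\varphi^{-1}(a_i),\varphi^{-1}(b_i)}^t\]
has coefficients in $\OO$, and its reduction is $S=\sum_{i\in I}q_{\alpha_i,\beta_i}^t$.

If $D=\OO$, then $L=N$ by \eqref{outside}, and $\widetilde S=0$ by \eqref{identity}. This is case (i). Otherwise $D$ lies in one residue class, so $2L\le N$. It remains to bound $\deg S$ in this case.

\smallskip
\textit{Step 3: the terms with $i\notin I$ are negligible.}
Write $G=G_1G_2$, where $G_1$ and $G_2$ are monic, the roots of $G_1$ lie in $D$, and the roots of $G_2$ lie outside $D$. Put $d=\deg G_1$. Then $d\ge 2Le$ and $\|G\|_D=r^d|G_2(c)|$. Let $s$ be an integer with $2k-1\le s<2Le$, and put
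\[\Psi(z)=\frac{G_2(z)}{G_2(c)}\Bigl(\frac{z-c}{\lambda}\Bigr)^s.\]
We have $\deg\Psi<2Ne<2t+2k$, so $\Psi$ may be used in the pairing.

Let $i\notin I$. By \eqref{outside}, the number $\rho_i=\|z-c\|_{D_i}$ is greater than $r$. Hence $\|z-y\|_{D_i}=\rho_i$ for every $y\in D$, and $\|G_1\|_{D_i}=\rho_i^d$. By \eqref{estimate},
\[\bigl|[\Psi,q_i^t]\bigr|\le\frac{M(D_i)}{\rho_i^d\,|G_2(c)|}\Bigl(\frac{\rho_i}{r}\Bigr)^s
\le\frac{M(D)}{\rho_i^d\,|G_2(c)|}\Bigl(\frac{\rho_i}{r}\Bigr)^s
=r^{-T}\Bigl(\frac{r}{\rho_i}\Bigr)^{d-s}<r^{-T}.\]
By \eqref{identity}, it follows that $\bigl|\sum_{i\in I}[\Psi,q_i^t]\bigr|<r^{-T}$. By \eqref{scale}, this says that
\[\bigl|[\Psi\circ\varphi,\widetilde S]\bigr|<1.\]
On the other hand,
\[\Psi\circ\varphi=z^s\prod_{y}\Bigl(1+\frac{\lambda}{c-y}\,z\Bigr),\]
where $y$ runs over the roots of $G_2$ with multiplicity, and $|\lambda/(c-y)|<1$. So $\Psi\circ\varphi$ has coefficients in $\OO$ and reduces to $z^s$. By \eqref{unit}, the coefficient of $z^{2t+2k-1-s}$ in $S$ is therefore zero. This holds for $2k-1\le s<2Le$, and $\deg S\le2t$. Hence $\deg S<2t+2k-2Le$.
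\end{proof}

The next lemma recovers the number of summands modulo $p$.

\begin{lem}\label{count}
Let $P>t$ be a power of $p$, and put $k=P-t$. Let $S=\sum_{i=1}^Lq_{\alpha_i,\beta_i}^t$, where $\alpha_i\ne\beta_i$ are elements of $\F$. Then $p$ divides $L$ in each of the following cases:
\begin{enumerate}[(i)]
\item $k=1$ and $S=0$;
\item $2Lk<P$ and $\deg S<2P-2Lk$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In characteristic $p$ we have $(z-\alpha)^{P-1}=\sum_{j=0}^{P-1}\alpha^jz^{P-1-j}$. So the coefficient of $z^{P-1}$ in $(z-\alpha)^{P-1}(z-\beta)^{P-1}$ is
\[\sum_{j=0}^{P-1}\alpha^j\beta^{P-1-j}=(\alpha-\beta)^{P-1}.\]
Hence the coefficient of $z^t$ in $q_{\alpha,\beta}^t$ is $1$, and the coefficient of $z^t$ in $S$ is $L$.

(ii) Put $q_i=q_{\alpha_i,\beta_i}$ and $c_i=(\alpha_i-\beta_i)^{-P}$. Then
\[q_i^t=c_i\,(z^P-\alpha_i^P)(z^P-\beta_i^P)\,q_i^{-k}.\]
So the rational function $R=\sum_ic_iq_i^{-k}$ satisfies
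\[\deg(S-z^{2P}R)\le P-2k<2P-2Lk.\]
Together with the hypothesis on $\deg S$, this gives $\deg R<-2Lk$. Then $R\prod_iq_i^k$ is a polynomial of negative degree, so $R=0$.

We have $q_i'(\alpha_i)=1$ and $q_i'(\beta_i)=-1$, and $k$ is odd. So, for $y\in\F$, the coefficient of $(z-y)^{-k}$ in the Laurent expansion of $R$ at $y$ is
\[\sum_{i:\,\alpha_i=y}c_i-\sum_{i:\,\beta_i=y}c_i=0.\]
Multiplying by $y^P$ and summing over $y$, we obtain in $\F$
\[0=\sum_{i=1}^Lc_i(\alpha_i^P-\beta_i^P)=L.\qedhere\]
\end{proof}

\begin{proposition}\label{power}
Let $t+1$ be a power of a prime $p$. If there is a harmonic index $t$-design with $N\le t$ points on $S^2$, then $N=p$ or $N\ge2p$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{reduction} with $k=m=e=1$ and $P=t+1$. In case (i), Lemma \ref{count} (i) shows that $p$ divides $N$. In case (ii) we have $2L\le N<P$. So $p$ divides $L$ by Lemma \ref{count} (ii), and $N\ge2L\ge2p$.
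\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $t+1=p$. By Proposition \ref{power}, a design with $N\le t$ points would satisfy $N\ge p>t$, which is absurd. So $A(3,t)\ge t+1$, and \eqref{upper} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Put $k=p-t$, and suppose that there is a design with $N\le p/(2k)$ points. Since $p$ is odd, $2Nk<p$. Apply Proposition \ref{reduction} with $m=1$, $P=p$ and $e=k$. In both cases we have $1\le L\le N$ and $\deg S<2p-2Lk$. By Lemma \ref{count} (ii), $p$ divides $L$. This contradicts $L\le N<p$.
\end{proof}

\begin{cor}\label{almost}
Let $\varepsilon>0$. Then $A(3,t)>t^{19/20-\varepsilon}$ for all even $t$ outside a set of density zero. Under the Riemann hypothesis, $A(3,t)>t/(\log t)^{2+\varepsilon}$ for all even $t$ outside a set of density zero.
\end{cor}

\begin{proof}
Let $0<\eta<\varepsilon$. Jia \cite{Jia} proved that $[x,x+x^{1/20+\eta}]$ contains a prime for all positive integers $x$ outside a set of density zero. Under the Riemann hypothesis, the same holds for $[x,x+(\log x)^{2+\eta}]$ by Selberg \cite{Sel}. Now apply Theorem \ref{near}.
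\end{proof}

\begin{remark}
Theorem \ref{prime} depends on the weights being equal. Let $t\equiv2\pmod4$, and take one unit vector on each of $t/2+1$ equally spaced lines in the equatorial plane. In the notation of Lemma \ref{forms}, the sum of $\la x,v\ra^t$ over these vectors is $c\,(v_1^2+v_2^2)^{t/2}=-c\,v_3^t$ with $c>0$ (compare \cite{Rez}). The functions $\la x,v(z)\ra^t$ span $\ha_t(\R^3)\otimes\C$. So, adding the north pole with weight $c$, we get a positively weighted design with $t/2+2$ points. Thus no bound which also holds for weighted designs can prove Theorem \ref{prime}.
\end{remark}

\section{Some exact values}\label{values}
We first recall what the classical Wronskian argument gives. No novelty is claimed for this proposition.

\begin{proposition}\label{wron}
If there is a harmonic index $t$-design with $N$ points on $S^2$, then $N(N-1)\ge2t+2$.
\end{proposition}

\begin{proof}
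We use the polynomials $q_x$ from the proof of Lemma \ref{forms}. If $x\ne\pm y$, a nonzero vector of $\C^3$ orthogonal to $x$ and $y$ is a multiple of a real vector, so it is not isotropic. Hence $q_x$ and $q_y$ have no common root in $\C\cup\{\infty\}$. Make all the roots finite and merge the terms coming from antipodal points. We obtain a nontrivial linear relation among $t$-th powers of pairwise coprime quadratic polynomials.

Let $q_1^t,\ldots,q_s^t$ be a minimal dependent subfamily, so that $2\le s\le N$. If $s>t+2$ there is nothing to prove. Otherwise, consider the Wronskian $W$ of any $s-1$ members. It is nonzero, and up to a constant factor it does not depend on the choice. Thus $W$ is divisible by $q_i^{t-s+2}$ for every $i$. Computing $W$ from a basis with distinct degrees gives $\deg W\le(s-1)(2t-s+2)$. Therefore
\[2s(t-s+2)\le(s-1)(2t-s+2),\]
which is equivalent to $s(s-1)\ge2t+2$.
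\end{proof}

\begin{theo}\label{table}
For even $t\le18$, the values of $A(3,t)$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$t$&$2$&$4$&$6$&$8$&$10$&$12$&$14$&$16$&$18$\\ \hline
$A(3,t)$&$3$&$5$&$7$&$6$&$11$&$13$&$6$&$17$&$19$
\end{tabular}
\end{center}
\end{theo}

\begin{proof}
For $t\ne8,14$ this is Theorem \ref{prime}. The icosahedral example of \cite{BOT} gives $A(3,8)\le6$ and $A(3,14)\le6$. Proposition \ref{wron} gives $A(3,8)\ge5$ and $A(3,14)\ge6$. Finally, Proposition \ref{power} with $t+1=3^2$ shows that there is no harmonic index $8$-design with $5$ points.
\end{proof}

This decides between the two possibilities $5$ and $6$ for $A(3,8)$ left in \cite{BOT}. It also proves $A(3,4)=5$ without a computer.

\section{On the growth of $A(3,t)$ for general $t$}\label{growth}
To prove Theorem \ref{all} we apply Proposition \ref{reduction} with $P=p$ and general $m$. We need a substitute for Lemma \ref{count}.

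We use the following facts on the Wronskian $W=\det\bigl(g_j^{(i-1)}\bigr)_{1\le i,j\le s}$ of nonzero rational functions $g_1,\ldots,g_s$ over $\F$. We have $\deg W\le\sum_j\deg g_j$, and a change of basis over $\F$ multiplies $W$ by a nonzero constant. If the degrees of the $g_j$ are pairwise incongruent modulo $p$, then $W\ne0$. Indeed, its leading coefficient at infinity is a nonzero multiple of the Vandermonde determinant of these degrees. In particular, linearly independent polynomials of degree less than $p$ have nonzero Wronskian, because their span has a basis with distinct degrees.

\begin{lem}\label{degree}
Let $t+k=mp$, where $k,m$ are positive integers with $2m<p$ and $80k\le p$. Let $\Gamma$ be a set of $\ell\ge1$ two-element subsets of $\F$, with
\[4\ell\le\min\{p,k^2\},\qquad 20\ell k\le mp.\]
Let $c_{\alpha\beta}=c_{\beta\alpha}$ be a nonzero element of $\F$ for each $\{\alpha,\beta\}\in\Gamma$. Then
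\[S=\sum_{\{\alpha,\beta\}\in\Gamma}c_{\alpha\beta}\,(z-\alpha)^t(z-\beta)^t\]
has degree at least $2mp-40\ell k$.
\end{lem}

\begin{proof}
We regard $\Gamma$ as a graph, and denote the valency of a vertex $\alpha$ by $\Delta(\alpha)$. An \textit{arc} is an ordered pair $h=(\alpha,\beta)$ with $\{\alpha,\beta\}\in\Gamma$, and we write $c_h=c_{\alpha\beta}$. Call $h$ \textit{light} if $\Delta(\alpha)\le k$. At most $2\ell/k$ vertices have valency greater than $k$, and they span at most $2\ell^2/k^2\le\ell/2$ edges. So there are at least $\ell/2$ light arcs.

\smallskip
\textit{Step 1: separation of $z$ and $z^p$.}
For an arc $h=(\alpha,\beta)$, let
\[\pi_h(z)=\sum_{j=0}^{k-1}\binom{-k}{j}(\alpha-\beta)^{-k-j}(z-\alpha)^{j-k}\]
be the principal part of $(z-\alpha)^{-k}(z-\beta)^{-k}$ at $\alpha$. The binomial coefficients are nonzero in $\F$, since $2k<p$. So, if $\Delta(\alpha)\le k$, the functions $\pi_h$ for the arcs starting at $\alpha$ are linearly independent by Vandermonde's determinant. Taking principal parts at each vertex, we obtain for $\gamma_h\in\F$
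\begin{equation}\label{light}
\sum_h\gamma_h\pi_h=0\quad\Longrightarrow\quad\gamma_h=0\ \text{ for every light arc } h.
\end{equation}
Define
\[f_h(w)=(w-\alpha^p)^{m-1}(w-\beta^p)^m=\sum_{j=1}^{2m}f_{h,j}\,w^{2m-j},\qquad V_j=\sum_hc_hf_{h,j}\pi_h.\]
We have
\[(z-\alpha)^t(z-\beta)^t=(z^p-\alpha^p)^m(z^p-\beta^p)^m\bigl(\pi_{(\alpha,\beta)}+\pi_{(\beta,\alpha)}\bigr).\]
Also $(z^p-\alpha^p)\pi_h=(z-\alpha)^p\pi_h$ is a polynomial of degree less than $p$, and it is the polynomial part of $z^p\pi_h$. Therefore
\begin{equation}\label{blocks}
S=\sum_{j=1}^{2m}z^{(2m-j)p}\,U_j(z),
\end{equation}
where $U_j$ is the polynomial part of $z^pV_j$, and $\deg U_j<p$.

Since $f_{h,1}=1$, we have $V_1\ne0$ by \eqref{light}. The denominator of $V_1$ has degree at most $2\ell k$, so $\deg V_1\ge-2\ell k$. If $2\ell k\le p$, it follows that $\deg U_1\ge p-2\ell k$. Then $\deg S\ge2mp-2\ell k$, and we are done.

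So assume that $2\ell k>p$, and suppose for a contradiction that $\deg S<2mp-40\ell k$. Put $r=\lfloor8\ell k/p\rfloor+1$ and $J=4r$. Then
\begin{equation}\label{range}
\frac{8\ell k}{p}<r\le\frac{10\ell k}{p}\le\min\Bigl\{\frac m2,\frac\ell8\Bigr\}.
\end{equation}
Thus $J\le2m$ and $\deg S<(2m-J)p$. By \eqref{blocks}, $U_1=\cdots=U_J=0$. So every element of the $\F$-span $\mathcal V$ of $V_1,\ldots,V_J$ has degree less than $-p$. We shall obtain contradictory bounds for $d=\dim\mathcal V$.

\smallskip
\textit{Step 2: the polynomials $f_h$ with $h$ light span a space of dimension at least $r$.}
Suppose that this space has dimension $s<r$, and let $W$ be the Wronskian of a basis with respect to $w$. Since $2m<p$, we have $W\ne0$. Any $m+1$ or fewer distinct polynomials of the form $(w-\beta^p)^m$ are linearly independent, because $m<p$. Let $\alpha$ be a vertex with $\Delta(\alpha)\le k$. Since $s<m$, it follows that $\Delta(\alpha)\le s$, and that the $f_h$ for the arcs starting at $\alpha$ form part of a basis. Each of these gives a column of the Wronskian matrix which is divisible by $(w-\alpha^p)^{m-s}$. So $W$ is divisible by $(w-\alpha^p)^{\Delta(\alpha)(m-s)}$. Summing over these vertices, we get
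\[\frac\ell2\cdot\frac m2\le\frac{\ell}{2}(m-s)\le\deg W<2ms.\]
Hence $\ell<8s<8r$, contrary to \eqref{range}.

\smallskip
\textit{Step 3: $d>4\ell k/p$.}
By Step 2, choose a set $H$ of $r$ light arcs such that the $f_h$ with $h\in H$ are linearly independent. Let $W\ne0$ now be their Wronskian. The column of $h=(\alpha,\beta)$ is divisible by $(w-\alpha^p)^{m-r}(w-\beta^p)^{m-r+1}$, so
\[\deg W\ge r(2m+1-2r).\]
Let $\rho$ be the rank of the matrix $(f_{h,j})_{h\in H,\,1\le j\le J}$. The span of these $f_h$ has a subspace of dimension $r-\rho$ consisting of polynomials of degree at most $2m-1-J$. So
\[\deg W\le r(2m-1)-(r-\rho)J.\]
The two bounds give $4r(r-\rho)\le r(2r-2)$, and so $\rho>r/2$. By \eqref{light}, every linear relation among $V_1,\ldots,V_J$ is also a relation among the columns of this matrix. Therefore $d\ge\rho>r/2>4\ell k/p$.

\smallskip
\textit{Step 4: $d<4\ell k/p$.}
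Choose a basis of $\mathcal V$ whose elements have distinct degrees, and group its elements according to their degrees modulo $p$. All the degrees are less than $-p$. So the least degree in a group with $j$ elements is less than $-jp$. Select the element of least degree from each group, and call the selected elements $g_1,\ldots,g_s$, where $s\le d$. Their degrees are pairwise incongruent modulo $p$ and have sum less than $-dp$. Hence their Wronskian $W$ with respect to $z$ satisfies
\[W\ne0,\qquad\deg W<-dp.\]
The finite poles of $W$ are vertices of $\Gamma$. At a vertex $\alpha$, the principal parts of $g_1,\ldots,g_s$ lie in a space of dimension at most $\Delta(\alpha)$. So their span has a basis in which at most $\Delta(\alpha)$ elements have a pole at $\alpha$, each of order at most $k$. Thus the pole of $W$ at $\alpha$ has order at most $\Delta(\alpha)(k+s-1)$. Since $\sum_\alpha\Delta(\alpha)=2\ell$, the denominator of $W$ has degree at most $2\ell(k+d)$. Using $4\ell\le p$, we get
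\[dp<2\ell(k+d)\le2\ell k+\frac{dp}{2}.\]
Hence $d<4\ell k/p$, which contradicts Step 3.
\end{proof}

\begin{proposition}\label{multiple}
Let $t+k=mp$, where $p$ is a prime and $k,m$ are positive integers with $2m<p$ and $80k\le p$. Then
\[A(3,t)>\min\Bigl\{\frac p4,\ \frac{k^2}{4},\ \frac{t}{20k}\Bigr\}.\]
\end{proposition}

\begin{proof}
Suppose that there is a design whose size $N$ is at most the right-hand side. Apply Proposition \ref{reduction} with $P=p$ and $e=20k$, which is allowed because $Ne\le t$. We obtain $S=\sum_{i=1}^Lq_{\alpha_i,\beta_i}^t$ with $1\le L\le N$ and $\deg S<2mp-40Lk$.

Let $\Gamma$ be the set of distinct pairs $\{\alpha_i,\beta_i\}$, and let $\ell\le L$ be its size. A pair $\{\alpha,\beta\}$ occurring $\mu$ times has the coefficient $c_{\alpha\beta}=\mu(\alpha-\beta)^{-t}$. This is nonzero in $\F$, since $1\le\mu\le N<p$. Lemma \ref{degree} gives $\deg S\ge2mp-40\ell k\ge2mp-40Lk$, a contradiction.
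\end{proof}

The last ingredient is the following lemma, which is proved in the Appendix.

\begin{lem}\label{factor}
For every sufficiently large real $x$, some integer in $(x,x+x^{5/11}]$ has a prime factor greater than $x^{6/11}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{all}]
Let $t$ be large, and apply Lemma \ref{factor} with $x=t+t^{1/3}$. We obtain $t+k=mp$ with
\[p>t^{6/11},\qquad t^{1/3}<k\le2t^{5/11},\qquad m\le2t^{5/11}.\]
For large $t$ we have $2m<p$ and $80k\le p$. So Proposition \ref{multiple} gives
\[A(3,t)>\min\Bigl\{\frac{t^{6/11}}{4},\ \frac{t^{2/3}}{4},\ \frac{t^{6/11}}{40}\Bigr\}=\frac{t^{6/11}}{40}.\qedhere\]
\end{proof}

\section{Appendix}
We prove Lemma \ref{factor} by the method of Ramachandra \cite{Ram}, who treated intervals of length $x^{1/2}$. The exponents are not optimized. Here $|\cdot|$ is the ordinary absolute value, $p$ runs over the primes, and $\psi(u)=u-\lfloor u\rfloor-1/2$. We use two standard results.

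\begin{enumerate}[(a)]
\item (van der Corput; see \cite[Chapter 2]{Kra}.) If $f$ is smooth and $f''$ is monotone with $f''\asymp\lambda$ on an interval of length $H\ge1$, then the sum of $\psi(f(j))$ over the integers $j$ in this interval is $O(H\lambda^{1/3}+\lambda^{-1/2})$.
\item (Selberg's sieve; see \cite[Chapter 3]{HR}.) Let $(a_d)$ be a finitely supported nonnegative sequence, let $Z>0$ and $R>1$, and write $\sum_{r\mid d}a_d=Z/r+E_r$. Then
\[\sum_{p>\sqrt R}a_p\le\frac{2Z}{\log R}+\sum_{r\le R}3^{\omega(r)}|E_r|,\]
where $\omega(r)$ is the number of distinct prime factors of $r$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{factor}]
Put $y=x^{5/11}$, $Y=x^{6/11}$ and $\nu(d)=\lfloor(x+y)/d\rfloor-\lfloor x/d\rfloor$. Suppose that $\nu(p)=0$ for all $p>Y$. With the von Mangoldt function $\Lambda$, we have
\[\sum_d\Lambda(d)\nu(d)=\sum_{x<j\le x+y}\log j=(1+o(1))\,y\log x.\]
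Since $\nu(d)=y/d+O(1)$, the terms with $d\le y$ contribute $y\log y+O(y)$. For $d>y$ we have $\nu(d)\le1$. So the powers $d>y$ of primes $p\le y$ contribute at most $\sum_{p\le y}\log(2x)=O(y)$. For $p>y$ we have $p^3>2x$. If also $p^2j\in(x,x+y]$, then $j\le2x^{1/11}$, and each $j$ allows at most one $p$. So the higher powers of the primes $p>y$ contribute $O(x^{1/11}\log x)$. It follows that
\begin{equation}\label{cheb}
\sum_{y<p\le Y}\nu(p)\log p=\Bigl(\frac6{11}+o(1)\Bigr)y\log x.
\end{equation}

We now bound this sum from above. Put $R=x^{9/50}$, and let $y\le B\le Y$ and $r\le R$. Then
\[\sum_{\substack{B<d\le2B\\ r\mid d}}\nu(d)=\sum_{B/r<j\le2B/r}\left(\frac{y}{rj}+\psi\Bigl(\frac{x}{rj}\Bigr)-\psi\Bigl(\frac{x+y}{rj}\Bigr)\right).\]
Apply (a) with $H=B/r$ and $\lambda=xr^2/B^3$. We have $H\lambda^{1/3}=(x/r)^{1/3}$ and $\lambda^{-1/2}\le x^{7/22}/r\le(x/r)^{1/3}$. So the last sum is $(y\log2)/r+O\bigl((x/r)^{1/3}\bigr)$. The total error in (b) is then at most $x^{1/3+o(1)}R^{2/3}=x^{34/75+o(1)}$, and $34/75<5/11$. Hence, uniformly in $B$,
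\[\sum_{B<p\le2B}\nu(p)\le(2\log2+o(1))\frac{y}{\log R}.\]
Multiply by $\log(2B)$ and sum over $B=y,2y,4y,\ldots$ up to $Y$. This gives
\[\sum_{y<p\le Y}\nu(p)\log p\le(1+o(1))\,y\,\frac{(\log Y)^2-(\log y)^2}{\log R}=\Bigl(\frac{50}{99}+o(1)\Bigr)y\log x.\]
Since $50/99<6/11$, this contradicts \eqref{cheb} for large $x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BOT} E.~Bannai, T.~Okuda and M.~Tagami, Spherical designs of harmonic index $t$, \textit{J. Approx. Theory} \textbf{195} (2015), 1--18; arXiv:1308.5101.
\bibitem{CHY} Z.~Cheng, Y.~Hu and D.~Yu, Optimal rational spherical designs on the circle and explicit rational designs in higher dimensions, preprint, arXiv:2611.10702.
\bibitem{DGS} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, Spherical codes and designs, \textit{Geom. Dedicata} \textbf{6} (1977), 363--388.
\bibitem{GH} G.~G.~Gundersen and W.~K.~Hayman, The strength of Cartan's version of Nevanlinna theory, \textit{Bull. London Math. Soc.} \textbf{36} (2004), 433--454.
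\bibitem{HR} H.~Halberstam and H.-E.~Richert, \textit{Sieve Methods}, Academic Press, 1974.
\bibitem{HNTW} M.~Hirao, H.~Nozaki, K.~Tasaka and S.~Wakatsuki, Weighted designs of harmonic index, preprint, arXiv:2611.36828.
\bibitem{Jia} C.~Jia, Almost all short intervals containing prime numbers, \textit{Acta Arith.} \textbf{76} (1996), 21--84.
\bibitem{Kra} E.~Kr\"atzel, \textit{Lattice Points}, Kluwer, 1988.
\bibitem{MN} R.~Misawa and Y.~Nishimura, Spherical designs with infinite harmonic strength, preprint, arXiv:2607.01761.
\bibitem{MSS} R.~Misawa, M.~Sawa and F.~\v{S}piranec, Rational designs and Prouhet--Tarry--Escott problems, preprint, arXiv:2611.25516.
\bibitem{Mon} P.~Monsky, On dividing a square into triangles, \textit{Amer. Math. Monthly} \textbf{77} (1970), 161--164.
\bibitem{NS} D.~J.~Newman and M.~Slater, Waring's problem for the ring of polynomials, \textit{J. Number Theory} \textbf{11} (1979), 477--487.
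\bibitem{OY} T.~Okuda and W.-H.~Yu, A new relative bound for equiangular lines and nonexistence of tight spherical designs of harmonic index 4, \textit{European J. Combin.} \textbf{53} (2016), 96--103.
\bibitem{Ram} K.~Ramachandra, A note on numbers with a large prime factor, \textit{J. London Math. Soc.} (2) \textbf{1} (1969), 303--306.
\bibitem{Rez} B.~Reznick, Linearly dependent powers of binary quadratic forms, \textit{Pacific J. Math.} \textbf{303} (2019), 729--755; arXiv:1903.11569.
\bibitem{Sel} A.~Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, \textit{Arch. Math. Naturvid.} \textbf{47} (1943), 87--105.
\bibitem{Step} S.~A.~Stepanov, On the number of points of a hyperelliptic curve over a finite prime field, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{33} (1969), 1171--1181.
\bibitem{Z} Y.~Zhu, Ei.~Bannai, Et.~Bannai, K.-T.~Kim and W.-H.~Yu, On spherical designs of some harmonic indices, \textit{Electron. J. Combin.} \textbf{24} (2017), no.~2, Paper 2.14.
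\end{thebibliography}
\end{document}
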